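\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\hgt}{\mathrm{ht}}

\title{Enumeration of tree-based phylogenetic networks with any number of reticulations through crown weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $TB_{\ell,k}$ be the number of binary tree-based phylogenetic networks with $\ell$ labelled leaves and $k$ reticulations. We determine $TB_{\ell,k}$ to first order as $\ell+k\to\infty$, with no restriction on the ratio of the two parameters. When parallel edges are admitted and a network is weighted by $2$ for each of its crowns and by the inverse order of its automorphism group, the total weight $H_{\ell,k}$ has a closed form, for all $\ell$ and $k$, as a sum over the zeros of Hermite polynomials. The number of crowns obeys a Poisson law, and $TB_{\ell,k}\sim e^{-\eta}H_{\ell,k}$ for an explicit function $\eta$ of $k/\ell$. For $k$ proportional to $\ell$ this gives an elementary equivalent with an Airy stretched exponential and an explicit constant. For fixed $\ell$ the count contains the factor $\exp(x\sqrt{2k})$, where $x$ is the largest zero of the $\ell$-th Hermite polynomial. A random vertex-labelled tree-based network with $n$ vertices has about $n/\log^2n$ leaves.
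\end{abstract}

\section{Introduction}\label{sec:intro}

A phylogenetic network is tree-based if it consists of a phylogenetic tree and further edges that join points of its branches. Francis and Steel \cite{FS} introduced the class to formalise the view that evolution follows an underlying tree on which lateral transfers are superimposed. It contains the tree-child and the reticulation-visible networks and, unlike them, has members with arbitrarily many reticulations on any leaf set. Its recognition and its spanning trees are well understood \cite{FS,Zhang,FSS,Hay}. This paper concerns its size, the number $TB_{\ell,k}$ of binary tree-based networks with $\ell$ labelled leaves and $k$ reticulations.

McDiarmid, Semple and Welsh \cite{MSW} counted general, tree-child and normal networks up to exponential factors. For tree-child networks, Fuchs, Yu and Zhang \cite{FYZ} found a stretched exponential governed by the Airy function, and the constant was obtained by Pons Viver \cite{PV} and by Maci\'a and Stufler \cite{MS}. Reticulation-visible networks are also treated in \cite{PV}. Unrestricted networks were counted exactly for $k=4$ by Yu and Zhang \cite{YZ4} and for $k=5$ by Batle \cite{Batle}, who separated an automorphism-weighted count from a defect caused by symmetry. For $k=o(\sqrt\ell)$, tree-child and unrestricted networks have the same first-order asymptotics \cite{YZ,Batle}, and hence so do tree-based networks. We know of no published first-order formula for $TB_{\ell,k}$ beyond this range. The usual decomposition into tree components is poorly suited to the problem, because being tree-based is a condition on zig-zag trails, which have unbounded length and run through many components.

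We treat all values of the two parameters. Let $\He_n$ be the monic Hermite polynomial for the standard normal law, let $x_{n,1}>\dots>x_{n,n}$ be its zeros, and put $\He^*_n(x)=3^{n/2}\He_n(x/\sqrt3)$. Write $\E_\lambda$ for the expectation over a standard normal variable $\lambda$. Theorem~\ref{thm:exact} shows that a weighted count $H_{\ell,k}$ of tree-based networks is given exactly by
\begin{equation}\label{eq:H}
H_{\ell,k}=2^{1-\ell}\sum_{n=1}^{\ell}\binom{\ell}{n}\sum_{i=1}^{n}\E_\lambda\Bigl[\He^*_{\ell-n}(\lambda)\,\He_n(\lambda)\,(\lambda+x_{n,i})^{\ell+2k-2}\Bigr].
\end{equation}
Theorem~\ref{thm:main} removes the weights: $TB_{\ell,k}\sim e^{-\eta}H_{\ell,k}$ as $\ell+k\to\infty$, where $\eta$ is an explicit function of $k/\ell$ with limits $0$ and $1$ at the two ends of the range. Elementary equivalents follow for $k$ proportional to $\ell$ and for fixed $\ell$. So does the size of the class in the vertex-labelled model of \cite{MSW}.

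Several ingredients come from earlier work. The zig-zag trails are those of Zhang \cite{Zhang} and Hayamizu \cite{Hay}, and our edge colourings are special path partitions in the sense of Francis, Semple and Steel \cite{FSS}. Automorphism weights and the analysis of the lowest moved vertex follow \cite{Batle}. Depth-first decompositions of acyclic graphs are used for compacted trees in \cite{EFW}, and the calculus of creation and annihilation operators is surveyed in \cite{BF}. Weighting cycles by means of extra colours is the device of the $O(n)$ loop model. The new step is a quadratic operator equation for tree-based networks, together with a fractional linear substitution that reduces it to the Hermite continued fraction.

The paper is organised in the following way. Section~\ref{sec:trails} defines the weighted count, and Section~\ref{sec:exact} evaluates it. Section~\ref{sec:linear} treats $k$ proportional to $\ell$, and Section~\ref{sec:dense} treats $k/\ell\to\infty$. Section~\ref{sec:main} proves the main theorem and its corollaries, and Section~\ref{sec:concl} concludes. Throughout, $L=\ell+2k$.

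\section{Zig-zag trails and the crown-weighted count}\label{sec:trails}

\begin{definition}
A \emph{structure} is a finite acyclic directed multigraph with four kinds of vertices, distinguished by their in- and out-degrees: one root $(0,1)$, $\ell\ge1$ leaves $(1,0)$ labelled by $1,\dots,\ell$, tree nodes $(1,2)$, and $k$ reticulations $(2,1)$. A \emph{network} is a structure without parallel edges. A structure is \emph{tree-based} if it has a spanning tree, directed away from the root, whose leaves are exactly the leaves of the structure. Its group $\Aut$ consists of the incidence-preserving permutations of vertices and edges that fix all leaves.
\end{definition}

A structure has $\ell+k-1$ tree nodes, $L-1$ internal vertices and $2\ell+3k-1$ edges. Call two edges \emph{linked} if they share their tail or their head. An edge has at most one link at each end, so the links divide the edges into paths, called \emph{fences}, and cycles, called \emph{crowns}. An end of a fence is \emph{upper} if it is the tail of an edge leaving the root or a reticulation. It is \emph{lower} if it is the head of an edge entering a tree node or a leaf. Fences with two, one and no upper ends are W-, N- and M-fences. The size of a crown is its number of reticulations, so a pair of parallel edges is a crown of size one. Let $C_j$ be the number of crowns of size $j$, and $C=\sum_jC_j$.

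A \emph{colouring} makes every edge blue or red, in such a way that linked edges differ and every edge leaving the root or a reticulation is blue. The first statement of the next lemma is the criterion of \cite{Zhang,Hay}.

\begin{lemma}\label{lem:colour}
A structure is tree-based if and only if it has no W-fence. It then has $2^{\ell-1+C}$ colourings, and in each of them exactly $\ell-1$ red edges enter a tree node or a leaf.
\end{lemma}

\begin{proof}
A W-fence has one more tail than it has heads, and it contains all out-edges of its tails. A spanning tree uses one in-edge of each head and so leaves some tail without a child.

Suppose that there is no W-fence. An N-fence has an odd number of edges and one colouring, with blue end edges. An M-fence has an even number of edges and two colourings, each with one red end edge. A crown has two colourings. There are $k+1$ upper and $2\ell+k-1$ lower ends, hence $\ell-1$ M-fences. Deleting from a colouring the red edges that enter reticulations leaves a spanning tree as required.
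\end{proof}

\begin{definition}
The \emph{crown-weighted count} is
\[
H_{\ell,k}=\sum_S\frac{2^{C(S)}}{|\Aut(S)|},\qquad h_{\ell,k}=\frac{H_{\ell,k}}{\ell!},
\]
where $S$ runs over the tree-based structures with $\ell$ leaves and $k$ reticulations. The symbols $\mathbb P$ and $\E$ refer to the probability distribution proportional to these weights.
\end{definition}

Consequently
\begin{equation}\label{eq:TBH}
TB_{\ell,k}=H_{\ell,k}\;\E\bigl[2^{-C}\,|\Aut|\,\mathbf 1_{\{C_1=0\}}\bigr].
\end{equation}
A \emph{plane} structure has unlabelled leaves and an order on the out-edges of each tree node. It has no nontrivial automorphism. Hence $h_{\ell,k}$ is $2^{-(\ell+k-1)}$ times the sum of $2^C$ over plane tree-based structures. All double counting below is done with plane structures. An operation on boundedly many edges changes $C$ by a bounded amount, and therefore changes the weight by a bounded factor.

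\begin{lemma}\label{lem:aut}
In a tree-based network, every nontrivial automorphism maps one tree node of some crown of size two to the other. Moreover $|\Aut|\le2^{C_2}$.
\end{lemma}

\begin{proof}
List the vertices with children before parents. Suppose that an automorphism fixes all vertices before $v$ and maps $v$ to $v'\ne v$. Then $v$ and $v'$ have the same children. If they were reticulations, their out-edges would form a W-fence. They are therefore the tree nodes of a crown of size two. Once $v$ is fixed, so is $v'$. Thus the chain of pointwise stabilisers along the list has at most $C_2$ proper steps, each of index two.
\end{proof}

\begin{lemma}\label{lem:ratios}
The following estimates hold with absolute constants.
\begin{itemize}
\item[(i)] $h_{\ell,k}\asymp L^2h_{\ell,k-1}/k$ for $k\ge1$.
\item[(ii)] $h_{\ell+1,k}=O(h_{\ell,k})$ for $k\le\ell/4$.
\item[(iii)] $\E\sum_jjC_j=O(Lh_{\ell+1,k-1}/h_{\ell,k})$ for $k\ge1$.
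\end{itemize}
\end{lemma}

\begin{proof}
(i) A new edge can be inserted between any two edges, possibly equal, in at least one direction, and insertion preserves being tree-based. There are $\Theta(L^2)$ insertions, and each result arises at most $2k$ times. Conversely, each of the $k$ edges outside a spanning tree of the required kind can be deleted, with suppression of its ends, and the result is tree-based.

(ii) At least $\ell+1-3k$ of the $\ell+1$ leaves have as parent a tree node without a reticulation child. Such a leaf can be deleted, and it can be restored in $O(\ell)$ ways.

(iii) Choose an edge $(u,v)$ of a crown, replace its head by a new leaf, suppress $v$, and mark the edge created by the suppression. The crown merges with the N-fence that started at $v$ into an M-fence, so the result is tree-based. The operation is injective: starting at the marked edge with the link at its tail, one follows the former crown to the new leaf. There are $O(L)$ possible marked edges.
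\end{proof}

\section{The exact formula}\label{sec:exact}

To remove the crown weights later, we keep track of the crowns. For an integer $\nu\ge0$ and variables $\theta,y$ put
\[
\Xi=\Bigl(1+\theta y+\frac{\nu y}2\Bigr)^{C_1}\prod_{j\ge2}\Bigl(1+\frac{\nu y^j}2\Bigr)^{C_j},\qquad
G=\sum_{\ell,k}h_{\ell,k}\,\E[\Xi]\,z^\ell t^{L-1}.
\]
All series in this section are formal in $t$.

\subsection{An operator equation}

Extend the colourings in two ways. All edges of a crown may receive a common colour from $\{1,\dots,\nu\}$, and a parallel pair may be declared \emph{special} and left uncoloured. The rules remain local. Linked edges are blue and red or carry the same number, edges leaving the root or a reticulation are blue, and numbered edges enter reticulations only. We use the following weights:
\begin{itemize}
\item $z$ for a leaf, $t/2$ for a tree node and $t$ for a reticulation;
\item $1/2$ for a red edge that enters a tree node or a leaf;
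\item $y$ for a reticulation with numbered in-edges, and $2\theta y$ for a special pair.
\end{itemize}
By Lemma~\ref{lem:colour}, the total weight of the coloured plane structures is $G$.

A \emph{piece} is an acyclic coloured plane graph obeying these rules, with the following changes. The root is replaced by a list of \emph{entries}, which are edges without tails, and every vertex is reachable from an entry. Some edges, the \emph{exits}, have no heads; an entry may be an exit. Some reticulations lack one in-edge and thus have a \emph{vacancy}, which carries the colour that the missing edge must have. Special pairs are always complete.

Associate the variables $\alpha,\beta,\gamma_1,\dots,\gamma_\nu$ with the colours blue, red, $1,\dots,\nu$. The operator of a piece is its weight, times the variables of its vacancies, times the partial derivatives for its exits, with the derivatives written on the right. Let $X$, $Y$ and $Z_i$ be the sums of the operators of all pieces with a single entry of colour blue, red and $i$. For an operator $O$ let $\langle O\rangle$ be the constant term of $O1$. Then $G=\langle X\rangle$.

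\begin{lemma}\label{lem:dfs}
The operators $X,Y,Z_i$ commute. With $V=z+tYX+\frac t2\sum_iZ_i^2+\theta yt^2X$,
\begin{equation}\label{eq:dfs}
X=\partial_\alpha+V+t\beta X,\qquad Y=\partial_\beta+\tfrac12V+t\alpha X,\qquad Z_i=\partial_{\gamma_i}+ty\gamma_iX.
\end{equation}
\end{lemma}

\begin{proof}
A piece with two entries splits uniquely into the piece reachable from the first entry and a remaining piece below the second. Some exits of the latter fill vacancies of the former. Conversely, every such filling with matching colours gives a piece. By Leibniz's rule, the product of two operators, rewritten with derivatives on the right, is the sum over these fillings. The sum over pieces with two entries of given colours is therefore the product of the two single-entry operators. Either entry can be taken first, which proves commutativity.

A single entry is an exit, or it enters a leaf, a tree node or a reticulation. The operator $V$ accounts for a leaf, an ordinary tree node and the top of a special pair. If the entry enters a reticulation, the other in-edge is vacant by acyclicity, and the out-edge is a blue entry. This gives \eqref{eq:dfs}.
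\end{proof}

\subsection{Reduction to lattice paths}

Define
\[
\sU=z+\partial_\alpha,\qquad \sF=z+\beta+\partial_\beta+\tfrac12\partial_\alpha,\qquad \sD=\tfrac z4+\alpha+\tfrac12\partial_\beta .
\]
Then $[\sU,\sD]=1$, and $\sF$ commutes with $\sU$ and $\sD$. With $\nabla=(\partial_{\gamma_i})_i$ and $\Gamma=y\gamma+\frac12\nabla$, put
\[
K_-=\tfrac12\nabla\cdot\nabla,\qquad K_0=\tfrac12(\nabla\cdot\Gamma+\Gamma\cdot\nabla),\qquad K_+=\tfrac12\Gamma\cdot\Gamma .
\]
The $\Gamma_i$ commute, $[\nabla_i,\Gamma_j]=y\delta_{ij}$, $\nabla1=0$ and $\langle e^{s\cdot\Gamma}\rangle=e^{y|s|^2/4}$. Hence
\begin{equation}\label{eq:K}
K_0K_+^r1=y\bigl(2r+\tfrac\nu2\bigr)K_+^r1,\qquad
K_-K_+^r1=y^2r\bigl(r-1+\tfrac\nu2\bigr)K_+^{r-1}1,\qquad
\langle K_+^r\rangle=\bigl(\tfrac y2\bigr)^r\bigl(\tfrac\nu2\bigr)^{\overline r},
\end{equation}
where $x^{\overline r}$ is the rising factorial. Finally, set
\[
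\widehat\sU=\sU+tK_-,\qquad \widehat\sF=\sF+t(K_0+\theta y),\qquad \widehat\sD=\sD+t(K_++\tfrac12\theta y).
\]
A word in $\sU,\sF,\sD$, read from right to left, is a lattice path with steps $+1,0,-1$. It is an \emph{excursion} if it has length at least two, starts and ends at height $0$, and is positive in between. Let $\widehat w$ be the word $w$ with a hat on every letter.

\begin{proposition}\label{prop:paths}
$G=z+2\sum_wt^{|w|-1}\langle\widehat w\rangle$, where $w$ runs over all excursions.
\end{proposition}

\begin{proof}
Eliminating $V$ from \eqref{eq:dfs} gives $Y=\partial_\beta-\frac12\partial_\alpha+(\frac12+t\alpha-\frac t2\beta)X$. Since $X$ commutes with $Z_i$,
\[
Z_i^2=\partial_{\gamma_i}Z_i+ty\gamma_iZ_iX=\partial_{\gamma_i}^2+ty(\partial_{\gamma_i}\gamma_i+\gamma_i\partial_{\gamma_i})X+t^2y^2\gamma_i^2X^2 .
\]
Substitution in the equation for $X$ yields
\[
X=\widehat\sU+t(\widehat\sF-\widehat\sU)X+t\bigl(\tfrac12+tR\bigr)X^2,\qquad R=\alpha-\tfrac12\beta+\tfrac12ty^2\,\gamma\cdot\gamma .
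\]
The definitions show that $R=\widehat\sD-\frac12\widehat\sF+\frac14\widehat\sU$. Now write $X=T(1+tT/2)^{-1}$ and multiply on the right by $(1+tT/2)^2$. The equation becomes
\begin{equation}\label{eq:T}
T=\widehat\sU+t\,\widehat\sF\,T+t^2\,\widehat\sD\,T^2 .
\end{equation}
Thus $T$ is the sum of $t^{|w|-1}\widehat w$ over the paths from height $0$ to height $1$ that never return to $0$. By \eqref{eq:T},
\[
(\widehat\sU+2t\,\widehat\sD\,T)(1+tT/2)=T+2tRT,\qquad\text{so}\qquad \widehat\sU+2t\,\widehat\sD\,T=X+2tRX .
\]
The operator $R$ multiplies by a polynomial without constant term, so $\langle RX\rangle=0$. Hence $G=z+2t\langle\widehat\sD T\rangle$.
\end{proof}

Expand $\widehat w$, and call a letter \emph{marked} when its term with the factor $t$ is chosen. The unmarked letters form a word $v$ in $\sU,\sF,\sD$. The marked letters, without their factors $t$, form an operator $v'$ in the variables $\gamma_i$. The \emph{deficit} at a point of the path is the number of marked $\sD$ minus the number of marked $\sU$ read so far. By \eqref{eq:K}, $\langle v'\rangle$ vanishes if the deficit is ever negative. With $q$ marks, $\langle v'\rangle$ is $y^q$ times a number that is nonnegative for $\theta\ge0$. Therefore, for $L\ge2$,
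\begin{equation}\label{eq:Gq}
G_L^{(q)}(z):=\sum_{\ell+2k=L}z^\ell h_{\ell,k}\,[y^q]\E\Xi=2\sum_{|w|=L-q}\ \sum_{q\text{ marks}}\langle v\rangle\,\langle v'\rangle\big|_{y=1}.
\end{equation}
We abbreviate $G_L=G_L^{(0)}$.

\subsection{Evaluation}

For a marked excursion let $f_v(n)$ be the product of $n-\hgt-r$ over its unmarked up steps, where $\hgt$ and $r$ are the height and the deficit before the step. Without marks this is written $f_w(n)$.

\begin{lemma}\label{lem:eval}
Let $v$ have $m$ letters $\sF$, let $r\ge0$ be the final deficit, and put $A=z/2$. Then
\begin{align}
\langle v\rangle&=e^{-A^2}\sum_{n\ge r}f_v(n)\,\frac{2^r\,m!\,(n-r)!}{n!}\sum_{\substack{b+d=n-r\\ d+2f+u=m}}\frac{A^{n+b+u}}{b!\,d!\,f!\,2^f\,u!},\label{eq:pos}\\
[z^\ell]\langle v\rangle&=\frac{2^{r-\ell}}{\ell!}\sum_{n=r}^{\ell}\binom\ell n f_v(n)\,\E_\lambda\bigl[\He^*_{\ell-n}(\lambda)\He_{n-r}(\lambda)\lambda^m\bigr].\label{eq:gauss}
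\end{align}
\end{lemma}

\begin{proof}
Let $\Omega=e^{-z\sD}1$, a formal series in $z$. Then $\sU\Omega=0$, $\sU\sD^n\Omega=n\sD^{n-1}\Omega$ and $1=\sum_nz^n\sD^n\Omega/n!$. Since $\sF$ commutes with both letters,
\[
\langle v\rangle=\sum_n\frac{A^n}{n!}\,2^rf_v(n)\,\bigl\langle\sF^m(2\sD)^{n-r}e^{-z\sD}\bigr\rangle .
\]
Moving the derivatives to the right in the exponential gives
\[
\bigl\langle e^{s\sF+2\sigma\sD-z\sD}\bigr\rangle=e^{-A^2+A\sigma+s\sigma+s^2/2+As}
=\E_\lambda\bigl[e^{A\lambda-3A^2/2}\,e^{\sigma\lambda-\sigma^2/2}\,e^{s\lambda}\bigr].
\]
The coefficients of the middle expression give \eqref{eq:pos}, which converges for every $z$. Those of the last expression give \eqref{eq:gauss}.
\end{proof}

\begin{theorem}\label{thm:exact}
Formula \eqref{eq:H} holds whenever $\ell\ge1$, $k\ge0$ and $L\ge2$.
\end{theorem}

\begin{proof}
We use the continued fraction for weighted paths \cite{Fl}. Let $E_n(t)$ count the positive paths from height $1$ to height $1$ by length, with weight $\lambda$ for a flat step and $n-\hgt$ for an up step. Then $E_n=1/(1-t\lambda-t^2(n-1)E_{n-1})$. The Hermite recurrence gives $tE_n=\He_{n-1}(x)/\He_n(x)$ at $x=1/t-\lambda$. Since $\He_n'=n\He_{n-1}$, we obtain $nE_n=\sum_i(1-t(\lambda+x_{n,i}))^{-1}$. If $m(w)$ is the number of flat steps of $w$, this says
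\begin{equation}\label{eq:trace}
\sum_{|w|=L}f_w(n)\,\lambda^{m(w)}=\sum_{i=1}^n(\lambda+x_{n,i})^{L-2}.
\end{equation}
Combine this with \eqref{eq:Gq} for $q=0$ and with \eqref{eq:gauss}.
\end{proof}

For example, $H_{1,k}=(2k-1)!!$, which counts the chord diagrams on a single path. Also $H_{2,1}=5$, $H_{3,1}=36$ and $H_{2,2}=39$. In these three cases every structure is tree-based and has weight one. The structures with parallel edges number $3$, $15$ and $21$, which leaves the known counts $2$, $21$ and $18$ \cite[Table~1]{Batle}.

Both sides of \eqref{eq:Gq} are polynomials in $\nu$. At $(\nu,\theta,y)=(-1,-\frac12,1)$ one has $\Xi=2^{-C}\mathbf 1_{\{C_1=0\}}$. Thus \eqref{eq:K}, \eqref{eq:Gq} and \eqref{eq:gauss} also evaluate exactly the sum of $1/|\Aut|$ over tree-based networks, which is the analogue of the weighted count of \cite{Batle}.

\section{Linearly many reticulations}\label{sec:linear}

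For $\tau>0$ let $a,c$ be the positive solutions of $c-a=\tau$ and $ac=e^{-\tau}$. Primes denote derivatives in $\tau$. Then $a'=-a(1+c)/(a+c)$, $c'=c(1-a)/(a+c)$ and $a<1<c$. Put
\begin{equation}\label{eq:param}
\kappa=\frac{c}{(1+c)^2},\qquad \bar L=\frac\tau\kappa,\qquad \bar k=\tau+\frac{\tau^2}2+a^2-\frac ac,\qquad \bar\ell=\bar L-2\bar k,\qquad J=\bar\ell\,\bar k'-\bar\ell'\,\bar k,
\end{equation}
and
\begin{equation}\label{eq:mu}
\mu=\frac{\tau}{1+c},\qquad \mu_1=\frac{1+c\tau-e^{-\tau}}{(1+c)^2},\qquad \eta=\frac{\mu+\mu_1}2 .
\end{equation}
In this section $L\to\infty$, and all estimates are uniform for $\tau$ in a compact subset of $(0,\infty)$. We set
\[
N=L/\bar L,\qquad A=a\sqrt N,\qquad z=2A .
\]
Since $a'<0<\bar L'$, the ratio $z/\sqrt L$ is a smooth function of $\tau$ with negative derivative.

Let $\zeta=\zeta_1=-2.338\ldots$ and $\zeta_2<\zeta_1$ be the two largest zeros of the Airy function. We use the classical expansion \cite[\S18.16(v)]{DLMF}, which in our normalisation reads
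\begin{equation}\label{eq:zeros}
x_{n,i}=2\sqrt n+\zeta_i\,n^{-1/6}+\tfrac12n^{-1/2}+O(n^{-5/6})\qquad(i=1,2).
\end{equation}

\subsection{The saddle point}

By \eqref{eq:pos}, $G_L(z)$ is a sum of nonnegative terms indexed by an excursion $w$ and integers $b,d,f,u$. Put $n=b+d$, $m=d+2f+u$ and $p=L-2-m$. Call a term \emph{typical} if the following statements hold up to errors $O(L^{0.7})$:
\begin{itemize}
\item the indices are given by
\begin{equation}\label{eq:saddle}
(b,d,f,u,p)=N\bigl(a/c,\ \tau/c,\ \tau^2/2,\ a\tau,\ 2\tau\bigr),
\end{equation}
so that $n=N$ and $m=(c+1/c)\tau N$;
\item for $0\le s\le\tau$, the first $sN/\kappa$ steps comprise $sN$ up steps, $sN$ down steps and $(c+1/c)sN$ flat steps. In particular the height is $O(L^{0.7})$.
\end{itemize}

\begin{lemma}\label{lem:saddle}
With $\Delta=\tau(a+c)\bigl(\frac12\bar L'-\bar La'/a\bigr)/c$,
\begin{equation}\label{eq:GL}
G_L(z)\sim\frac{2\,(L-2)!\,(\tau\sqrt N)^{2-L}}{\sqrt{2\pi N\Delta}}\,\exp\Bigl(N(\bar k+\bar\ell)+\zeta\tau N^{1/3}+\frac\tau2\Bigr).
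\end{equation}
The terms that are not typical have relative weight $\exp(-\Omega(L^{0.4}))$. Moreover $G_{L-q}(z)/G_L(z)\sim(\kappa/\sqrt N)^q$ for every fixed integer $q$.
\end{lemma}

\begin{proof}
There are at most $\binom{L-2}p2^p$ excursions with a given $p$. One of maximal height $M$ has $f_w(n)\le n^{1+p/2}e^{-M(M-1)/2n}$. The terms with given indices therefore add up to at most $2n\,e^{-A^2}(L-2)!\,e^\Psi$, where
\[
\Psi=(2b+d+u)\log A-f\log2+\frac p2\log(4n)-\sum_{x\in\{b,d,f,u,p\}}x\log(x/e).
\]
The function $\Psi$ is concave, because $-p\log(p/\sqrt{4n})$ is concave in $(p,n)$. On the hyperplane $d+2f+u+p=L$ it is stationary at \eqref{eq:saddle}, where its gradient is $-\log(\tau\sqrt N)$ times $(0,1,2,1,1)$. Its maximum there is
\[
\Psi_*=A^2+N(\bar k+\bar\ell)-L\log(\tau\sqrt N).
\]
Replacing $L$ by $L-2$ in the constraint adds $2\log(\tau\sqrt N)+o(1)$ to the maximum. Near \eqref{eq:saddle} the Hessian on the hyperplane is negative definite and of order $1/L$. By concavity, the terms whose indices are at distance more than $L^{0.7}$ from \eqref{eq:saddle} contribute at most
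\begin{equation}\label{eq:tail}
(L-2)!\,\exp\bigl(\Psi_*-A^2-\Omega(L^{0.4})\bigr).
\end{equation}
The same bound holds for the terms with $M>L^{0.7}$.

Put $g=u+p=L-2-d-2f$. By \eqref{eq:trace}, the terms with given $b,d,f$ add up to
\[
2e^{-A^2}(L-2)!\;\frac{A^{2b+d}}{b!\,d!\,f!\,2^f\,g!}\sum_i(A+x_{n,i})^g .
\]
At distance $\varrho=O(L^{0.7})$ from the saddle, \eqref{eq:zeros} shows that the largest zero dominates the last sum, which equals
\[
(A+2\sqrt n)^g\exp\bigl(\zeta\tau N^{1/3}+\tau/2+O(\varrho L^{-2/3})+o(1)\bigr).
\]
Apply Stirling's formula to the four factorials. Apart from this exponential, the exponent is the maximum of $\Psi$ over $u+p=g$. Its negative Hessian at the saddle is the form
\[
\frac{(\delta b)^2}b+\frac{(\delta d)^2}d+\frac{(\delta f)^2}f+\frac{(\delta g-\tau\,\delta n)^2}g+\frac{\tau\,(\delta n)^2}{2N},\qquad \delta n=\delta b+\delta d,\quad \delta g=-\delta d-2\delta f .
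\]
Its determinant multiplied by $bdfg$ is
\[
N\,\frac{\tau(1+c)}{2c^2}\bigl[2c(1+c)+\tau c(c+5)+\tau^2(c-1)\bigr],
\]
and this equals $N\Delta$ by the formulas for $a'$ and $c'$. The error $O(\varrho L^{-2/3})$ tends to zero on the Gaussian scale $\varrho\asymp\sqrt L$ and is dominated by the Gaussian decay beyond it. Summation over $b,d,f$ gives \eqref{eq:GL}.

In particular $G_L(z)=(L-2)!\exp(\Psi_*-A^2+O(L^{1/3}))$, so \eqref{eq:tail} is negligible as claimed. Given the indices and the sequence of non-flat steps, the flat steps occupy a uniformly random subset of the inner positions. Hoeffding's inequality and the height bound give the second property of typical terms. Finally, lowering $L$ by one at fixed $z$ multiplies \eqref{eq:GL} by $(1+o(1))\tau\sqrt N/L\sim\kappa/\sqrt N$.
\end{proof}

\subsection{Marked excursions}

\begin{lemma}\label{lem:marks}
For fixed $q\ge0$, $\nu\ge1$ and $\theta>0$, the ratio $G_L^{(q)}(z)/G_L(z)$ is asymptotic to
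\[
\omega_q=[y^q]\exp\bigl(\tfrac\nu2\,\mu(y)+\theta y\mu_1\bigr)>0 .
\]
Here $\mu(y)$ is a power series with nonnegative coefficients, $\mu(0)=0$ and $\mu(1)=\mu$.
\end{lemma}

\begin{proof}
In \eqref{eq:pos}, compare a marked term with the unmarked term that has the same $w,n,d,f$. Let $b,u,m$ refer to the unmarked term, and let $m'$ flat steps be marked. With falling factorials $x^{\underline r}$, the ratio of the two terms is
\begin{equation}\label{eq:ratio}
\langle v'\rangle\;\frac{f_v(n)}{f_w(n)}\;\Bigl(\frac2A\Bigr)^r\frac{b^{\underline r}}{n^{\underline r}}\;\frac{u^{\underline{m'}}}{A^{m'}m^{\underline{m'}}}.
\end{equation}
If the marked term is nonzero, then $n-\hgt$ is at least the deficit at every point of the path, and $f_v(n)\le f_w(n)$. The ratio is thus bounded. There are $O(L^q)$ markings, so only typical terms matter.

For a typical term, \eqref{eq:ratio} is asymptotic to $\langle v'\rangle$ times the following factors. A marked up step gives $1/N$, and a marked flat step gives $1/((c+1/c)\sqrt N)$. An unmarked up step at deficit $r$ gives $e^{-r/N}$, and a final deficit $r$ gives $(2/(c\sqrt N))^r$. By Lemma~\ref{lem:saddle}, the shortening of the word gives a further factor $\kappa/\sqrt N$ for each mark. We redistribute the final factor $N^{-r/2}$ as $N^{-1/2}$ for each marked down step and $N^{1/2}$ for each marked up step. Every mark then has weight $\kappa/N$, divided by $c+1/c$ if it is flat. In view of the frequencies of the three steps, the sum over the positions of the marks is a Riemann sum, in which each kind of mark occurs at rate $\kappa$ in the time $s\in[0,\tau]$.

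To sum the resulting integrals, write a marked down step as $K_++\theta y\xi/2$ with an auxiliary variable $\xi$. The deficit is then the total degree in $K_+$ and $\xi$; let $\mathsf r$ be the operator that multiplies by it. The integrals with $q$ marks form the coefficient of $y^q$ in $\langle(2/c)^{\mathsf r}\psi(\tau)\rangle$ at $\xi=1$, where
\[
\partial_s\psi=\bigl[\kappa\bigl(K_++K_0+K_-+\theta y+\tfrac12\theta y\xi\bigr)-\mathsf r\bigr]\psi,\qquad\psi(0)=1 .
\]
By \eqref{eq:K}, the solution is $\psi=\exp(\phi+\rho K_++\chi\xi)1$, where $\phi,\rho,\chi$ vanish at $s=0$ and
\[
\partial_s\rho=\kappa(1+y\rho)^2-\rho,\qquad \partial_s\chi=\tfrac12\kappa\theta y-\chi,\qquad \partial_s\phi=\kappa y\bigl(\tfrac\nu2(1+y\rho)+\theta\bigr).
\]
Also $\langle e^{2\rho K_+/c}\rangle=(1-y\rho/c)^{-\nu/2}$. The terms in $\theta$ add up to $\theta y\kappa(\tau+(1-e^{-\tau})/c)=\theta y\mu_1$. This gives the stated limit with
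\[
\mu(y)=\kappa y\int_0^\tau(1+y\rho)\,ds-\log\bigl(1-y\rho(\tau)/c\bigr).
\]

The equation $\rho(s)=\kappa\int_0^se^{s'-s}(1+y\rho(s'))^2ds'$ shows that $\rho$ has nonnegative coefficients in $y$. Since $\kappa(1+1/c)^2=1/c$, its iterates at $y=1$ are bounded by $1/c$. The series therefore converge at $y=1$. There $\partial_s\rho=\kappa(\rho-c)(\rho-1/c)$, so $\partial_s\log(c-\rho)=\kappa(\rho-1/c)$. Hence $\mu(1)=\kappa\tau(1+1/c)=\mu$.
\end{proof}

\subsection{Extraction of coefficients}

\begin{lemma}\label{lem:local}
One has $J>0$. Put $\sigma^2=2NJ/(\frac12\bar L'-\bar La'/a)$. Under the assumptions of Lemma~\ref{lem:marks}, uniformly for $\ell+2k=L$,
\[
z^\ell h_{\ell,k}\,[y^q]\E\Xi=\frac{2\,\omega_q\,G_L(z)}{\sqrt{2\pi}\,\sigma}\Bigl(e^{-(\ell-N\bar\ell)^2/2\sigma^2}+o(1)\Bigr).
\]
\end{lemma}

\begin{proof}
Regard the terms of $G_L^{(q)}(z)$ as a distribution on $\ell$. At fixed $L$, the derivative of $\Psi_*-A^2$ with respect to $\log z$ is $2b+d+u-2A^2=N\bar\ell$. Differentiating again through $\tau$ gives $\sigma^2$, and the third derivative is $O(L)$. Replacing $z$ by $ze^{s/\sqrt L}$ changes $\tau$ by $O(L^{-1/2})$, and changes the other factors in Lemmas~\ref{lem:saddle} and~\ref{lem:marks} by $1+o(1)$. By convergence of moment generating functions, $(\ell-N\bar\ell)/\sqrt L$ is asymptotically centred normal with variance $\sigma^2/L$.

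To bound the characteristic function we use the theorem of Heilmann and Lieb \cite{HL}. Consider a graph with nonnegative edge weights whose sum at each vertex is at most $W$. Its matching polynomial, with a factor $z$ for each unmatched vertex, has only purely imaginary zeros, of modulus at most $2\sqrt W$.

Move all derivatives in $v$ to the right. This expresses $\langle v\rangle$ as a sum over matchings of the letters of $v$. An unmatched letter has weight $z$ or $z/4$, a matched pair has weight $0$, $\frac12$ or $1$, and every pair of letters $\sF$ has weight $1$. Dividing by $\frac14$ for each letter $\sD$ gives a matching polynomial with $W\le4L$. Hence $\langle v\rangle$ is a monomial times $\prod_i(z^2+s_i)$, where $0\le s_i\le16L$. Moreover $\sum_is_i$ is the total edge weight, which is at least $\binom m2$ if $v$ has $m$ flat steps. Since $z^2\asymp L$, for $m=\Omega(L)$ we obtain
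\[
\frac{|\langle v\rangle(ze^{i\varphi})|}{\langle v\rangle(z)}\le\exp\Bigl(-2\sin^2\varphi\sum_i\frac{z^2s_i}{(z^2+s_i)^2}\Bigr)\le\exp\bigl(-\Omega(L\sin^2\varphi)\bigr).
\]
The words with too few flat steps have relative weight $\exp(-\Omega(L^{0.4}))$. Up to this error, the same bound holds for the characteristic function of $\ell$. It forces $\sigma^2=\Omega(L)$, so $J>0$. Fourier inversion over $|\varphi|\le\pi/2$ and dominated convergence now give the local limit, with the factor $2$ arising from $\ell\equiv L\pmod 2$.
\end{proof}

Since $(\bar k/\bar L)'=J/\bar L^2>0$, and $\bar k/\bar L$ has the limits $0$ and $\frac12$ at $0$ and $\infty$, the equation
\begin{equation}\label{eq:tau}
\bar k(\tau)/\bar\ell(\tau)=k/\ell
\end{equation}
has a unique solution whenever $k\ge1$. From now on $\tau$ is this solution, so that $\ell=N\bar\ell$ and $k=N\bar k$. Lemmas~\ref{lem:saddle} and~\ref{lem:local} with $q=0$, together with $e^{\tau/2}=(ac)^{-1/2}$, give
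\begin{equation}\label{eq:Hlinear}
H_{\ell,k}\sim\frac1\pi\sqrt{\frac{2\tau^3}{a(a+c)J}}\;\frac{\ell!\,(L-2)!}{(2a)^\ell\,\tau^L}\Bigl(\frac eN\Bigr)^{\ell+k}\exp\bigl(\zeta\tau N^{1/3}\bigr).
\end{equation}
They also give $z^{\ell+1}h_{\ell+1,k}=O(G_{L+1}(z)/\sqrt L)=O(G_L(z))$ and $z^\ell h_{\ell,k}\asymp G_L(z)/\sqrt L$. Therefore $h_{\ell+1,k}=O(h_{\ell,k})$ for $k\asymp\ell$. With Lemma~\ref{lem:ratios} it follows that
\begin{equation}\label{eq:tight}
\E\sum_jjC_j=O(k/\ell)\qquad\text{whenever }k=O(\ell).
\end{equation}

\subsection{Crowns and symmetric networks}

\begin{proposition}\label{prop:linear}
Let $\ell\to\infty$ and let $k/\ell$ tend to a limit in $(0,\infty)$. Then $C_1$ and $C-C_1$ converge to independent Poisson variables, whose means are the limiting values of $\mu_1$ and $\mu-\mu_1$. Moreover $\mathbb P(C_1=0,\ |\Aut|>1)\to0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:local}, $[y^q]\E\Xi\to\omega_q$. Both sides are polynomials of degree at most $q$ in $\nu$ and $\theta$, so their coefficients converge. The coefficient of $\nu^my^{mj}$ is at least $2^{-m}\E\binom{C_j}m$, so every moment of every $C_j$ is bounded. By \eqref{eq:tight}, the sequence $(C_j)_{j\ge1}$ is tight in the set of finitely supported sequences. Every subsequential limit therefore satisfies $\E\Xi=\exp(\frac\nu2\mu(y)+\theta y\mu_1)$ coefficientwise. For $\nu,\theta\ge0$, monotone convergence permits $y=1$ and gives
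\[
\E\bigl[(1+\theta+\tfrac\nu2)^{C_1}(1+\tfrac\nu2)^{C-C_1}\bigr]=\exp\bigl(\tfrac\nu2\mu+\theta\mu_1\bigr).
\]
This identifies the limit.

Now consider a network with a nontrivial automorphism. By Lemma~\ref{lem:aut}, the automorphism maps a tree node $v$ of a crown of size two to the other tree node $v'$. In a plane version of the network, let $v=v_0,v_1,\dots$ be the leftmost path from the root to $v$, read upwards. Fix an integer $M$.

Suppose first that one of $v_1,\dots,v_M$ is fixed. It is then an ancestor of both $v$ and $v'$ at distance at most $M$. Delete the two edges of the crown that lie outside a spanning tree of the required kind, and suppress their ends. This gives a tree-based structure with $k-2$ reticulations and two marked edges at distance at most $2M$, from which the network is recovered in $O(1)$ ways. By Lemma~\ref{lem:ratios}(i), this case has probability $O_M(Lh_{\ell,k-2}/h_{\ell,k})=O_M(1/L)$.

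Otherwise $v_0,\dots,v_M$ are all moved, so none of them has a leaf as a child. Attach a new leaf to one of the $M$ edges $(v_{i+1},v_i)$, $0\le i<M$. The result is tree-based and $v$ still lies in a crown of size two. Given $v$, the new tree node is recognised as the lowest vertex with a leaf child on the leftmost path to $v$. Hence $M$ times the probability of this case is $O(h_{\ell+1,k}/h_{\ell,k})$ times the mean of $C_2$ for the parameters $(\ell+1,k)$, which is $O(1)$. Let $L\to\infty$ and then $M\to\infty$.
\end{proof}

\section{Many more reticulations than leaves}\label{sec:dense}

When $k/\ell$ is large, the Gaussian form \eqref{eq:gauss} becomes essentially positive.

\begin{proposition}\label{prop:dense}
Let $k/\ell\to\infty$. Then $C_1$ converges to a Poisson variable of mean $1$, and $\E[C-C_1]\to0$.
\end{proposition}

\begin{proof}
The proof locates the mass of the unmarked terms, and then treats parallel pairs and larger crowns in turn.

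Insert \eqref{eq:gauss} into \eqref{eq:Gq}. Every integrand is even in $\lambda$, since $\ell-r+m\equiv\ell+L\equiv0\pmod2$. Put $\lambda_0=\sqrt k/2$. The zeros of the Hermite factors are $O(\sqrt\ell)=o(\lambda_0)$. For $\lambda\ge\lambda_0$, all terms are therefore nonnegative, a Hermite factor of degree $d$ lies between $(\lambda/2)^d$ and $(2\lambda)^d$, and $\He_{d-1}(\lambda)/\He_d(\lambda)\le2/\lambda$. For $|\lambda|\le\lambda_0$, each term is in absolute value at most $4^\ell$ times its value at $\lambda_0$.

By \eqref{eq:trace}, the sum of the unmarked integrands is $e^{o(k)}\lambda^{2k+2\ell-2}$, uniformly for $\lambda\ge\lambda_0$. Against the normal density, its mass is concentrated on $\lambda^2=(2+o(1))k$. The range $|\lambda|\le\lambda_0$ has relative weight at most $(e/8)^ke^{o(k)}$. This range is also negligible for any sum of marked terms that is, at $\lambda_0$, bounded by a constant times the unmarked sum. Both sums considered below have this property.

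Fix $n\le\ell$ and $\lambda\ge\lambda_0$. Let $B_M(i)$ be the sum of $f_w(n)\lambda^{m(w)}$ over the excursions of length $M$ with $i$ up steps. By \eqref{eq:trace},
\[
B_M(i)=\binom{M-2}{2i-2}\lambda^{M-2i}\sum_jx_{n,j}^{2i-2}.
\]
Since $x_{n,j}^2\le4\ell$, we have $B_L(i)/B_L(1)\le(O(k\ell)/(i-1)^2)^{i-1}$ for $i\ge2$. Consequently
\begin{equation}\label{eq:fewups}
\text{for all fixed }\varepsilon,K>0,\quad\sum_{i>\varepsilon k}B_L(i)\le e^{-Kk}B_L(1)\quad\text{eventually}.
\end{equation}
Moreover $B_{L-q}(i)\le\lambda^{-q}B_L(i)$, with asymptotic equality when $q$ is fixed and $i=o(k)$.

For the parallel pairs take $\nu=0$, so that the coefficient of $(\theta y)^q$ in $\E\Xi$ is $\E\binom{C_1}q$. Relative to the unmarked term, a marked flat step contributes $1/\lambda$, a marked down step at most $2/\lambda$, and a marked up step zero. The sum over the markings is at most $\binom Lq(2/\lambda)^q$, and it is asymptotic to $\binom Lq\lambda^{-q}$ when $i=o(k)$. The shortening of the word gives a further factor $\lambda^{-q}$. Since $L/\lambda^2$ is bounded and tends to $1$ in probability, $\E\binom{C_1}q\to1/q!$. This proves the Poisson limit.

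For the larger crowns take $\theta=0$, so that the coefficient of $\frac\nu2y^q$ in $\E\Xi$ is $\E C_q$. By \eqref{eq:K}, a factor $\nu/2$ arises from each marked flat step at deficit $0$, from each marked up step at deficit $1$, and from a positive final deficit. For $q\ge2$ a contributing marking therefore begins with a marked down step, and has no further mark once the deficit has returned to $0$. At deficit $r\ge1$, with $n'=n-\hgt\ge r$, the factors relative to the unmarked term are as follows:
\begin{itemize}
\item a marked flat step gives $2r/\lambda$, and a marked down step gives $1$;
\item an unmarked up step gives $1-r/n'$, and a marked up step gives $r\max(r-1,1)/n'$;
\item the end of the word gives $(r-1)!\,\He_{n-r}/\He_n\le(r-1)!\,s^r$, where $s=2/\lambda$.
\end{itemize}

Give each mark an additional factor $s$, and sum over all numbers of marks. By backward induction along the word, the total weight of the continuations from deficit $r\ge1$ is at most $(r-1)!\,\rho^r$ for some $\rho\ge s$, starting with $\rho=s$. Indeed, an up step multiplies this bound by $1-r/n'+rs/(n'\rho)\le1$. A flat step multiplies it by $1+rs^2$ and a down step by $1+rs\rho$, which are absorbed by replacing $\rho$ with $\rho(1+s^2)$ and $\rho(1+s\rho)$ respectively.

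We have $s^2\le16/k$ and $L\le3k$. If $i\le\varepsilon k$ for a small absolute constant $\varepsilon$, it follows that $\rho=O(s)$ throughout. Summing over the position of the first mark then gives the total $O(is\rho)=O(i/k)$. For arbitrary $i$ we keep $\rho=s$ and use $r\le\ell$. Each step then costs at most $1+\ell s^2$, and the total is $e^{O(\ell)}$. Let $\beta_i$ denote the applicable bound. Without the additional factors, the markings with $q$ marks contribute at most
\[
s^{-q}\sum_i\beta_iB_{L-q}(i)\le2^{-q}\sum_i\beta_iB_L(i).
\]
By \eqref{eq:fewups}, the sum over $q$ is $o(\sum_iB_L(i))$, uniformly in $n$ and in $\lambda\ge\lambda_0$. Hence $\E[C-C_1]\to0$.
\end{proof}

\section{Asymptotic enumeration for all numbers of leaves and reticulations}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $H_{\ell,k}$ be given by \eqref{eq:H}, $\tau$ by \eqref{eq:tau} and $\eta$ by \eqref{eq:mu}, with $\eta=0$ for $k=0$. As $\ell+k\to\infty$, uniformly in the ratio $k/\ell$,
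\[
TB_{\ell,k}=(1+o(1))\,e^{-\eta}\,H_{\ell,k}.
\]
The same equivalent holds for the sum of $1/|\Aut|$ over these networks, so almost all of them are asymmetric.
\end{theorem}

\begin{proof}
It suffices to treat sequences along which $k/\ell$ converges in $[0,\infty]$. By Lemma~\ref{lem:aut}, the variable in \eqref{eq:TBH} lies in $[0,1]$.

If $k/\ell\to0$, then $\eta\to0$, and $C=0$ with probability tending to one by \eqref{eq:tight}. If the limit lies in $(0,\infty)$, Proposition~\ref{prop:linear} shows that the expectation in \eqref{eq:TBH} is asymptotic to $e^{-\mu_1}e^{-(\mu-\mu_1)/2}=e^{-\eta}$. If $k/\ell\to\infty$, then $\eta\to1$, and the expectation tends to $e^{-1}$ by Proposition~\ref{prop:dense} and Lemma~\ref{lem:aut}. In each case, omitting the factor $|\Aut|$ does not change the limit.
\end{proof}

Together with \eqref{eq:Hlinear} this gives an elementary formula.

\begin{corollary}\label{cor:linear}
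Uniformly for $k/\ell$ in compact subsets of $(0,\infty)$, with the notation \eqref{eq:param} and $N=\ell/\bar\ell$,
\[
TB_{\ell,k}\sim\frac{e^{-\eta}}\pi\sqrt{\frac{2\tau^3}{a(a+c)J}}\;\frac{\ell!\,(\ell+2k-2)!}{(2a)^\ell\,\tau^{\ell+2k}}\Bigl(\frac eN\Bigr)^{\ell+k}\exp\bigl(\zeta\tau N^{1/3}\bigr).
\]
\end{corollary}

\begin{corollary}\label{cor:fixed}
Fix $\ell\ge1$ and let $x$ be the largest zero of $\He_\ell$. As $k\to\infty$,
\[
TB_{\ell,k}\sim2^{1-\ell}\,(2k+2\ell-3)!!\,\exp\Bigl(x\sqrt{2k}-\frac{x^2}4-1\Bigr).
\]
\end{corollary}

\begin{proof}
The summed integrand of \eqref{eq:H} is even, so we may take twice the integral over $\lambda>0$. Under the density proportional to $\lambda^{2k+2\ell-2}e^{-\lambda^2/2}$, the difference $\delta=\lambda-\sqrt{2k}$ is asymptotically normal with mean $0$ and variance $\frac12$, and has uniformly Gaussian tails. For bounded $\delta$ the Hermite factors are asymptotic to $\lambda^\ell$, and
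\[
(1+x/\lambda)^{L-2}=\exp\bigl(x\sqrt{2k}-x\delta-x^2/2+o(1)\bigr).
\]
The mean of $e^{-x\delta}$ tends to $e^{x^2/4}$. By interlacing, all other zeros in \eqref{eq:H} are smaller than $x$, and their terms are negligible. Finally $\E_\lambda\lambda^{2k+2\ell-2}=(2k+2\ell-3)!!$ and $\eta\to1$.
\end{proof}

In the model of \cite{MSW}, all $n=2\ell+2k-1$ vertices other than the root are labelled, and $\ell$ is not prescribed.

\begin{corollary}\label{cor:vertex}
For odd $n\to\infty$, the number of vertex-labelled tree-based networks is
\[
n!\,\Bigl(\frac ne\Bigr)^{n/2}\exp\Bigl((1+o(1))\frac n{\log n}\Bigr).
\]
With probability tending to one, a uniformly random one has $(1+o(1))\,n/\log^2n$ leaves.
\end{corollary}

\begin{proof}
The number with $\ell$ leaves is $n!/\ell!$ times the sum of $1/|\Aut|$ over the leaf-labelled networks. By Theorem~\ref{thm:main} it is of order $n!\,h_{\ell,k}$, uniformly in $\ell$. Put $m=n-1=\ell+L-2$. Bounding the zeros in \eqref{eq:H}, and using $x^m\le(\sqrt m/e)^me^{x\sqrt m}$ for $x\ge0$, we obtain for every $\ell$
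\[
H_{\ell,k}\le e^{O(\ell)}\,\E_\lambda\bigl(|\lambda|+2\sqrt\ell\bigr)^m\le e^{O(\ell)}\,(m/e)^{m/2}\,e^{2\sqrt{\ell m}} .
\]
Suppose that $\ell\to\infty$ and $\ell=o(n)$. By the positivity established in Section~\ref{sec:dense}, a lower bound is obtained by keeping only the zero $x_{\ell,1}\sim2\sqrt\ell$ and the range $\sqrt m\le\lambda\le\sqrt m+1$. It matches the upper bound up to a factor $e^{o(\sqrt{\ell m})}$.

Thus the logarithm of $h_{\ell,k}/(m/e)^{m/2}$ is at most $2\sqrt{\ell n}-\ell\log\ell+O(\ell)$. For $\ell=xn/\log^2n$ with $x$ in a compact subset of $(0,\infty)$, it equals $(2\sqrt x-x+o(1))\,n/\log n$. The upper bound excludes small and large $x$, and $2\sqrt x-x$ has its unique maximum $1$ at $x=1$.
\end{proof}

\section{Conclusions}\label{sec:concl}

Although being tree-based is a condition on arbitrarily long trails, a weight of two for each crown turns it into a local colouring rule. The depth-first decomposition of the coloured networks gives a quadratic operator equation, and one substitution reduces that equation to the Hermite continued fraction. The largest Hermite zero then accounts for both stretched exponentials found here. It enters directly when the number of leaves is fixed, and through its Airy expansion when leaves and reticulations grow in proportion.

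The weights distort the count only by a bounded factor, because the number of crowns is tight and symmetric networks are rare. This yields the first-order number of tree-based networks for all numbers of leaves and reticulations. The exact formulas of Section~\ref{sec:exact} concern weighted counts. An exact formula for $TB_{\ell,k}$ itself would require a count of the symmetric networks, which is not attempted here, and we give no rate of convergence in Theorem~\ref{thm:main}.

\end{document}
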